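\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{Optimal spectral bounds for ultradifferentiable expanding maps of the circle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cmin}{\chi_{\min}}
\newcommand{\cac}{\chi_{\mathrm{ac}}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
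\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be an expanding map of the circle whose derivative lies in a Denjoy--Carleman class $\cC^M$, and let $\kappa$ be the inverse function of $m\mapsto (m!M_m)^{1/m}$. We construct a Hilbert space of smooth functions on which the $k$th singular value of the transfer operator is exponentially small in $\kappa(k/A)$, for a constant $A$, and we bound the dynamical determinant accordingly. We then show that in every class the Ruelle resonances of a generic map attain this rate. In the critical class considered by Jézéquel, this halves the known bound on the order of the determinant, and the factor $1/2$ cannot be lowered.
\end{abstract}

\medskip

Jézéquel showed in \cite{J} that the transfer operator of any $\cC^\infty$ expanding map of the circle is compact on some Hilbert space of smooth functions. He bounded its singular values in terms of a \emph{Denjoy--Carleman class} containing the derivative of the map, and he asked whether his bound on the order of the dynamical determinant is sharp in a certain critical class. We show that it is not, and we identify the correct rate of decay in every class.

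Let $T$ be a smooth map of $\Sc=\R/\Z$ with $\lambda=\min|T'|>1$, and let
\[
\cL\varphi(x)=\sum_{Ty=x}\frac{\varphi(y)}{|T'(y)|}.
\]
Let $M=(M_m)_{m\in\N}$ be a non-decreasing, logarithmically convex sequence with $M_0=1$. Nothing else will be assumed on $M$. A function $f$ belongs to $\cC^M$ if $\|f^{(m)}\|_\infty\le CR^m m!M_m$ for some $C,R>0$ and all $m$. For $y>0$, set
\[
\kappa(y)=\max\{m\in\N : m!M_m\le y^m\}.
\]

\begin{thm}\label{thmH}
Assume that $T'\in\cC^M$ and let $\theta\in\left]1,\lambda\right[$. There is a Hilbert space $\cH$, continuously embedded in $\cC^\infty(\Sc)$ and in which trigonometric polynomials are dense, on which $\cL$ is compact and its singular values satisfy, for some $C,A>0$,
\[
\sigma_k\le C\theta^{-\kappa(k/A)}\qquad(k\ge1).
\]
\end{thm}

Up to the value of $A$, the bound of \cite[Theorem 5]{J} is the same statement with $\kappa(y)$ replaced by $\kappa_0(y)$, the number of $m\ge1$ such that $mM_m/M_{m-1}\le y$. Since $(m!M_m)^{1/m}$ is the geometric mean of the first $m$ of these ratios, $\kappa\ge\kappa_0$.

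The \emph{dynamical determinant} is the entire function given near $0$ by
\begin{equation}\label{eqdet}
d_T(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{T^nx=x}\frac1{|1-(T^n)'(x)|}\Big).
\end{equation}
The inverses of its zeros are the \emph{Ruelle resonances}, that is, the non-zero eigenvalues of $\cL$ on $\cC^\infty(\Sc)$, see \cite[Theorem 3.3]{Bal}. We list them with multiplicity as $1=|\mu_1|\ge|\mu_2|\ge\dots$, adding zeros if there are finitely many. Let $\nu$ be the absolutely continuous invariant probability measure, and put
\[
\cmin=\sup_{n\ge1}\frac1n\log\min|(T^n)'|,\qquad \cac=\int\log|T'|\,\mathrm d\nu,
\]
so that $\log\lambda\le\cmin\le\cac$.

\begin{thm}\label{thmdet}
Assume that $T'\in\cC^M$ and let $0<\chi<\cmin$. There are $C,A>0$ such that, for all integers $m,k\ge1$,
\[
\sup_{|z|\le e^{\chi m}}\log|d_T(z)|\le Cm\,(m!M_m)^{1/m}\qquad\text{and}\qquad|\mu_k|\le e^{-\chi\kappa(k/A)}.
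\]
\end{thm}

Our main result is a converse. For $R>0$, let $E$ be the closure of the real trigonometric polynomials for the norm
\[
\|f\|_E=\|f\|_\infty+\sup_{m\ge0}\frac{\|f^{(m+1)}\|_\infty}{R^m m!M_m}.
\]
Let $\cE_{M,R}$ be the Baire space of expanding maps $x\mapsto bx+f(x)$ with $b\in\Z$ and $f\in E$. Fejér summation shows that every expanding map with $T'\in\cC^M$ belongs to $\cE_{M,R}$ when $R$ is large. \emph{Generic} means belonging to a residual set.

\begin{thm}\label{thmlow}
Let $M$ and $R$ be arbitrary, and let $\mathcal N\subseteq\N$ be infinite. A generic $T\in\cE_{M,R}$ has the following properties.
\begin{enumerate}
\item For every $\chi>\cac$ there is $A$ such that $|\mu_k|\ge e^{-\chi\kappa(Ak)}$ for infinitely many $k\in\mathcal N$.
\item For every $\chi>\cmin$ there is $A$ such that $|\mu_k|\ge e^{-\chi\kappa(k^A)}$ for infinitely many $k\in\mathcal N$.
\end{enumerate}
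\end{thm}

Thus $\kappa$ is the right function in every class, whatever Hilbert space is used (Remark \ref{rmqsing}). The constant in front of $\kappa$ is asymptotically sharp near the linear maps, where $\log\lambda$, $\cmin$ and $\cac$ all tend to $\log|b|$. By (ii), the constant $\cmin$ is exactly sharp for generic maps in very large classes. For intermediate classes and maps far from linear ones, we only place the constant between $\cmin$ and $\cac$. We do not determine it.

The question in \cite[\S4.2]{J} concerns the class below, in which the order of $d_T$ was bounded by $\alpha/\log\lambda$.

\begin{cor}\label{corcrit}
Let $M_m=\exp(\alpha m^2/2)$ with $\alpha>0$. If $T'\in\cC^M$, then the order of $d_T$ is at most $\alpha/(2\cmin)\le\alpha/(2\log\lambda)$. For generic $T\in\cE_{M,R}$, it is at least $\alpha/(2\cac)$.
\end{cor}

Without a quantitative assumption, nothing beyond compactness can be expected.

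\begin{cor}\label{corsmooth}
Let $(\varepsilon_k)$ be any positive sequence tending to $0$. A generic $\cC^\infty$ expanding map of the circle satisfies $|\mu_k|>\varepsilon_k$ for infinitely many $k$. In particular, its dynamical determinant generically has infinite order.
\end{cor}

The lower bounds previously known for circle maps concern the analytic class, where Ruelle \cite{Ru} proved that $\mu_k$ decays exponentially. This rate is attained by Blaschke products \cite{BJS}. Bandtlow and Naud \cite{BN} deduced that $\limsup|\mu_k|\exp(k^{1+\epsilon})>0$ for a dense set of analytic maps and all $\epsilon>0$. Theorem \ref{thmlow} removes the $\epsilon$. Their method requires complex deformations of the map, so it does not apply to Gevrey maps unless one perturbs a weight instead, as in \cite[Appendix B]{J3}. Weighted open hyperbolic systems with arbitrarily many resonances are built in \cite{J2}. Generic properties of finitely many resonances at a time are studied in \cite{J4}.

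The upper bounds start from the Fourier estimate of \cite{J} and from the \emph{nuclear power decomposition} of Baladi and Tsujii \cite{BT}, in the form given in \cite{J}. For the lower bounds, we test a high-order derivative of $T\mapsto d_T$ against a product of two Vandermonde determinants, chosen so that all periodic orbits contribute with the same sign. We then pass to resonances using plurisubharmonic functions, a tool that we borrow from \cite{Chr,BN}.

In \S\ref{secdc} we collect what we need on Denjoy--Carleman classes. Theorems \ref{thmH}, \ref{thmdet} and \ref{thmlow} are proved in \S\ref{sech}, \S\ref{secdet} and \S\ref{seclow} respectively. Examples, and the proofs of the corollaries, are in \S\ref{secex}.

\section{Denjoy--Carleman classes}\label{secdc}

For $x\ge0$, let
\[
\omega(x)=\sup_{m\in\N}\log\frac{x^m}{m!M_m}.
\]
The function $w$ of \cite{J} is $w(x)=e^{-\omega(1/x)}$.

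\begin{lm}\label{lmomega}
\begin{enumerate}
\item The function $\omega$ is non-decreasing, vanishes on $[0,1]$, is convex in $\log x$, and satisfies $\omega(x)\le x$. On $\left]1,\infty\right[$, the ratio $\omega(x)/\log x$ is non-decreasing and tends to infinity.
\item For all $x,y>0$, we have $e^{-\omega(x)}\le(y/x)^{\kappa(y)}$.
\item For each $a>0$, we have $\omega(ax)=O(\omega(x))$ as $x\to\infty$. If $M_m^{1/m}$ is unbounded, then $\omega(x)=o(x)$.
\item For each $\epsilon>0$ there is $B$ such that, for all large $y$, some $x>y$ satisfies $\omega(x)\le B\omega(y)$ and $\omega(x)\le(1+\epsilon)\kappa(y)\log(x/y)$.
\end{enumerate}
\end{lm}

\begin{proof}
Points (i) and (ii) follow from the definitions. Write $m=m_1+m_2$ with $m_1=\lfloor m/2\rfloor$. Then $m!M_m\ge\frac{2^m}{m+1}m_1!M_{m_1}m_2!M_{m_2}$, so that $\omega(3x/2)\le2\omega(x)+1$. If the non-decreasing sequence $M_m^{1/m}$ is unbounded, then for each $a>0$ we have $M_m\ge c_aa^m$ with $c_a>0$, and hence $\omega(x)\le x/a-\log c_a$. This proves (iii).

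For (iv), let $m=\kappa(y)+1$ and $x_0=(m+1)M_{m+1}/M_m$. By logarithmic convexity, the supremum defining $\omega(x_0)$ is attained at $m$. Thus $0\le\omega(x_0)<m\log(x_0/y)$. Let $B=1+2/\epsilon$. If $\omega(x_0)\le B\omega(y)$, take $x=x_0$. Otherwise, take $x\in\left]y,x_0\right[$ with $\omega(x)=B\omega(y)$. By convexity,
\[
\omega(x)=(1+\epsilon/2)(\omega(x)-\omega(y))\le(1+\epsilon/2)\,m\log(x/y).
\]
This suffices in both cases, since $\kappa(y)\to\infty$.
\end{proof}

Write $e_k(x)=e^{2i\pi kx}$, and $\|\cdot\|$ for the norm of $L^2(\Sc)$. The regularity of $T$ enters the upper bounds through the following estimate.

\begin{lm}[{\cite[Lemma 7]{J}}]\label{lmJ}
If $T'\in\cC^M$ and $1<\theta<\lambda$, there are $C,A>0$ such that $|\langle\cL e_\ell,e_k\rangle|\le Ce^{-\omega(|k|/A)}$ whenever $|\ell|<\theta|k|$.
\end{lm}

\section{Construction of the space $\cH$}\label{sech}

Assume that $T'\in\cC^M$. Fix $\gamma>1$, an integer $p\ge1$ with $\gamma^p<\lambda$, and $\delta\in\left]0,1\right[$. Let $\pi_0$ be the orthogonal projector on the constants. For $m\ge1$, let $\pi_m$ be the projector on the frequencies $\gamma^{m-1}\le|k|<\gamma^m$. Put $\Pi_n=\sum_{m\ge n}\pi_m$, and split $\cL=\cL_b+\cL_c$ with
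\[
\pi_m\cL_b=\pi_m\cL\Pi_{m+p},\qquad\pi_m\cL_c=\pi_m\cL(I-\Pi_{m+p}).
\]
For $n\in\N$ and $r\ge1$, let $|v|_{n,r}=\sum_{m\ge n}\gamma^{(m-n)r}\|\pi_mv\|$.

\begin{lm}\label{lmsplit}
There are $C,A\ge1$ and a decreasing positive sequence $(\varepsilon_n)$, which tends to $0$ faster than any exponential, with the following property. If $Y\ge\gamma^{-p}$ and $r=r(Y):=1+(1-\delta)\kappa(Y/A)$, then for all $n\in\N$
\[
|\cL_bv|_{n,r}\le C|v|_{n+p,r}\qquad\text{and}\qquad|\cL_cu|_{n,r}\le\varepsilon_n(Y/\gamma^n)^r\|u\|.
\]
\end{lm}

\begin{proof}
We have $\|\pi_m\cL_bv\|\le\|\cL\|\sum_{l\ge m+p}\|\pi_lv\|$. Summing a geometric series in $m$ gives the first bound. Next, apply Lemma \ref{lmJ} with $\theta=\gamma^p$ to estimate the Hilbert--Schmidt norm of $\pi_m\cL_c$. Using Lemma \ref{lmomega}(ii), we get for some $A\ge1$
\[
\|\pi_m\cL_c\|\le C\gamma^me^{-\omega(\gamma^m/A)}\le C'\gamma^{2m}e^{-\delta\omega(\gamma^m/A)}(Y/\gamma^m)^r.
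\]
We can take $\varepsilon_n=C'\sum_{m\ge n}\gamma^{2m}e^{-\delta\omega(\gamma^m/A)}$.
\end{proof}

Unlike the norm in \cite{J}, ours is not diagonal in the Fourier basis. It measures the iterates of a function while discarding fewer and fewer low frequencies.

\begin{proof}[Proof of Theorem \ref{thmH}]
Choose $\gamma,p,\delta$ so that $\vartheta:=\theta^{1/(1-\delta)}<\gamma^{p-1}<\gamma^p<\lambda$. Put
\[
r_n=r(\gamma^{n-p}),\qquad|\cdot|_n=|\cdot|_{n,r_n},\qquad t_n=\gamma^{-(p-1)r_n},\qquad s_n=\vartheta^{-r_n}.
\]
The sequence $r_n$ is non-decreasing and unbounded, so $t_n/s_n\to0$. We have $|v|_{n+p,r_n}\le t_n|v|_{n+1}$ and $\Pi_n\cL_b(I-\Pi_{n+1})=0$. Lemma \ref{lmsplit} therefore gives
\begin{equation}\label{eqstep}
|\cL\Pi_{n+1}v|_n\le Ct_n|v|_{n+1},\qquad|\cL(I-\Pi_{n+1})u|_n\le\varepsilon_nt_n\|u\|.
\end{equation}
For $0\le j\le n$, define $P_{j,n}$ by $P_{j,j}=\pi_j$ and $P_{j,n+1}=P_{j,n}\cL\Pi_{n+1}$, and set
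\[
w_{j,n}=\frac{\varepsilon_j^{-1/2}}{s_j\cdots s_n},\qquad\|u\|_\cH^2=\sum_{j\le n}w_{j,n}^2\|P_{j,n}u\|^2.
\]
The functions $u\in L^2$ with $\|u\|_\cH<\infty$ form a Hilbert space $\widetilde\cH$. It embeds continuously in $\cC^\infty$, because $\|\pi_ju\|\le\varepsilon_j^{1/2}s_j\|u\|_\cH$. It contains the trigonometric polynomials, because $P_{j,n}=P_{j,n}\Pi_n$.

By \eqref{eqstep} and induction, $\|P_{j,n}v\|\le C^{n-j}t_j\cdots t_{n-1}|v|_n$. Since $t_n/s_n\to0$, it follows that
\begin{equation}\label{eqdom}
|v|_n\le\varepsilon_nt_n\quad\Longrightarrow\quad w_{j,n}\|P_{j,n}v\|\le C'\varepsilon_j^{1/2}2^{j-n}.
\end{equation}
The right-hand side is square summable over $j\le n$. Now
\[
P_{j,n}\cL u=P_{j,n+1}u+P_{j,n}\cL(I-\Pi_{n+1})u,\qquad w_{j,n}=s_{n+1}w_{j,n+1}.
\]
Using \eqref{eqstep} and \eqref{eqdom} for the second term, we find
\[
\|\cL u\|_\cH\le\Big(\sum_{j<n}s_n^2w_{j,n}^2\|P_{j,n}u\|^2\Big)^{1/2}+C\|u\|.
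\]
In particular $\cL$ is bounded on $\widetilde\cH$. Consider the subspace on which $P_{j,n}u=0$ for all $j\le n<N$. There $\|u\|\le Cs_N\|u\|_\cH$, and hence $\|\cL u\|_\cH\le Cs_N\|u\|_\cH$. Its codimension is at most $\sum_{j<N}3(N-j)\gamma^j\le C\gamma^N$. Thus $\cL$ is compact, and
\[
\sigma_k\le Cs_N\le C\theta^{-\kappa(\gamma^{N-p}/A)}\qquad\text{for }k>C\gamma^N.
\]
This is the required bound, with a larger $A$.

Let $\cH$ be the closure of the trigonometric polynomials in $\widetilde\cH$. Restriction does not increase singular values, so it remains to see that $\cH$ is invariant. If $u$ is a trigonometric polynomial, then $\Pi_N\cL u=\Pi_N\cL_cu$ for large $N$. For each $n$, the quantity $|\Pi_N\cL_cu|_n$ is at most $\varepsilon_nt_n\|u\|$ and tends to $0$ as $N\to\infty$. By \eqref{eqdom} and dominated convergence, $\|\Pi_N\cL u\|_\cH\to0$. Hence $\cL u\in\cH$.
\end{proof}

\section{Growth of the dynamical determinant}\label{secdet}

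When $p=1$, the splitting of \S\ref{sech} is that of \cite{J}. We use \cite[Propositions 9--11]{J}, which state the following. On a Hilbert space of smooth functions for which $(e_k)$ is an orthogonal basis, $\cL_b$ has spectral radius $0$, the operator $\cL_c$ is trace class, and
\begin{equation}\label{eqnpd}
d_T(z)=\det(I-\mathcal K_z),\qquad\mathcal K_z=z(I-z\cL_b)^{-1}\cL_c.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmdet}]
We first reduce to the case $\lambda>e^\chi$. Choose $n$ such that $\frac1n\log|(T^n)'|>\chi$. This function can be written $\log|T'|+\psi\circ T-\psi$ with $\psi$ continuous, and the strict inequality survives if $\psi$ is replaced by a close trigonometric polynomial. Let $h$ be an analytic diffeomorphism of $\Sc$ with $h'$ proportional to $e^\psi$. Then $|(hTh^{-1})'|>e^\chi$. The map $hTh^{-1}$ has the same determinant as $T$. Its derivative is in $\cC^M$, since this class contains the analytic functions and is stable under products and composition \cite[\S2]{KMR}.

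Now take $p=1$, and $\gamma,\delta$ with $e^\chi<\gamma^{1-\delta}<\gamma<\lambda$. It is enough to consider large $m$. Let $Y=A(m!M_m)^{1/m}$, so that $r=r(Y)=1+(1-\delta)m$. For $|z|\le e^{\chi m}$, Lemma \ref{lmsplit} gives
\[
|z\cL_bv|_{0,r}\le C|z|\gamma^{-r}|v|_{0,r}\le\tfrac12|v|_{0,r},\qquad\text{and so}\qquad|\mathcal K_zu|_{0,r}\le(CY)^r\|u\|.
\]
Hence the $k$th row of the matrix of $\mathcal K_z$ in the Fourier basis has $\ell^2$ norm at most $(CY/\max(1,|k|))^r$. The determinant \eqref{eqnpd} is a limit of principal minors of $I-\mathcal K_z$. By Hadamard's inequality,
\[
\log|d_T(z)|\le\log(1+(CY)^r)+2CY\int_0^\infty\log(1+x^{-r})\,\mathrm dx\le C'rY,
\]
since the integral equals $\pi/\sin(\pi/r)$. This is the first estimate.

Apply it with some $\chi_1\in\left]\chi,\cmin\right[$. By Jensen's formula, at most $C(m!M_m)^{1/m}$ resonances have modulus $\ge e^{-\chi m}$. Taking $m=\kappa(k/2C)$ gives the second estimate, which is trivial if $m=0$.
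\end{proof}

\section{Lower bounds for generic maps}\label{seclow}

Fix an element of $\cE_{M,R}$, of degree $b$, and a small ball $\cU$ around it. In this section $1<\lambda<\Lambda$ denote numbers such that $\lambda\le|T'|\le\Lambda$ for all $T\in\cU$. Fix also $\epsilon\in\left]0,1/10\right[$. Constants are called \emph{uniform} if they depend only on $M,R,\cU$ and $\epsilon$. The letters $C,c$, with or without subscripts, denote positive uniform constants.

Let $T\in\cU$ be such that $T(x)-bx$ is a trigonometric polynomial. Such maps are dense in $\cU$. The words ``$N$ large'' allow a threshold depending on $T$. Choose $\rho\in\left]0,1\right]$ such that $|T''|\le C$ on the strip $|\im x|\le\rho$. If $M_m^{1/m}$ is bounded, the elements of $\cU$ are uniformly analytic, and we choose $\rho$ uniform.

We write $|x-x'|$ for the distance on $\Sc$. A finite union $\Gamma$ of periodic orbits is \emph{$N$-sparse} if each arc of length $1/N$ contains at most $C_0$ of its points and
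\begin{equation}\label{eqenergy}
\sum_{x\ne x'\in\Gamma}\log_+\frac1{N|x-x'|}\le C_0\#\Gamma.
\end{equation}
Here $C_0$ is the constant provided by the next lemma. We denote by $\chi(\Gamma)$ the average of $\log|T'|$ over $\Gamma$.

\begin{lm}\label{lmsparse}
There are uniform $C_0$ and $\delta>0$ such that, for every $B\ge1$ and $N$ large, there is an $N$-sparse set $\Gamma$ of each of the following types.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\#\Gamma\ge N/2$, $\chi(\Gamma)\le\cac+\epsilon$, and all periods are at least $\frac{\log N}{2\log|b|}$.
\item $\#\Gamma\ge N/(\log N)^2$, $\chi(\Gamma)\le\cac+\epsilon$, and all periods are at least $B\log N$.
\item $\#\Gamma\ge N^\delta$, $\chi(\Gamma)\le\cmin+\epsilon$, and all periods are at least $B\log N$.
\end{enumerate}
\end{lm}

Sparse sets produce resonances in the following way.

\begin{prop}\label{propmain}
There is a uniform $C_*\ge1$ such that the following holds for every $B\ge1$ and $N$ large. Let $\Gamma$ be $N$-sparse, with $n\ge N^{1/B}$ points. Let $L\ge\Lambda^{1/\epsilon}$ be such that $\omega(NL)\le B\omega(N)$ and all periods in $\Gamma$ are at least $\epsilon^{-1}\log L$. Put
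\[
\chi'=\frac{\chi(\Gamma)}{1-\epsilon}+\epsilon,\qquad t=\frac{1+\epsilon}{1-3\epsilon}\,\chi'\,\frac{\omega(C_*NL)}{\log L}.
\]
Then there is a real trigonometric polynomial $f$ with $\|f\|_E\le1/N$ such that $T+f$ has at least $\epsilon n$ resonances of modulus larger than $e^{-t}$.
\end{prop}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{thmlow}]
For a large integer $N_0$, apply Lemma \ref{lmomega}(iv) with $y=C_*\Lambda^{1/\epsilon}N_0$, and write $x=C_*N_0L_0$. Then $L_0>\Lambda^{1/\epsilon}$. By Lemma \ref{lmomega}(i) and (iii), there is a uniform $B$ such that
\[
\omega(N_0L_0)\le B\omega(N_0),\qquad L_0\le N_0^B,\qquad\frac{\omega(C_*N_0L_0)}{\log L_0}\le(1+\epsilon)\kappa(CN_0).
\]
Let $k$ be large, and take first $N_0=\lceil2k/\epsilon\rceil$. If $\log L_0\le\epsilon\log N_0/(2\log|b|)$, apply Proposition \ref{propmain} with $(N,L)=(N_0,L_0)$ and a set of type (a). Otherwise apply it with $N=\lceil N_0(\log N_0)^3\rceil$, $L=N_0L_0/N$ and a set of type (b). In this second case $\log L\sim\log L_0$. Next take $N_0=\lceil k^{2/\delta}\rceil$, and apply the proposition with $(N,L)=(N_0,L_0)$ and a set of type (c). In all cases $\epsilon n\ge k$. We obtain sequences $f_k,\tilde f_k$ tending to $0$ in $E$ such that
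\[
|\mu_k(T+f_k)|>e^{-(\cac(T)+O(\epsilon))\kappa(Ck)},\qquad|\mu_k(T+\tilde f_k)|>e^{-(\cmin(T)+O(\epsilon))\kappa(k^{3/\delta})}.
\]
The constants in $O(\epsilon)$ depend only on $\Lambda$.

The functions $|\mu_k|$ are continuous in the $\cC^\infty$ topology \cite[Theorem 2.35]{Bal}. So are $\cac$ (invariant densities are locally uniformly bounded) and $\cmin$ (by structural stability). Hence, for every $\eta>0$ there is $A$ such that, for all $k_0$, the set
\[
\big\{T\in\cU:\ |\mu_k(T)|>e^{-(\cac(T)+\eta)\kappa(Ak)}\text{ for some }k\in\mathcal N,\ k\ge k_0\big\}
\]
is open and dense in $\cU$. The same holds with $\cmin$ and $\kappa(k^A)$. Intersect these sets over $k_0$ and rational $\eta$, and cover the separable space $\cE_{M,R}$ by countably many balls $\cU$.
\end{proof}

\begin{rmq}\label{rmqsing}
Let $\cH\subseteq\cC^\infty(\Sc)$ be any continuously embedded Hilbert space that contains the trigonometric polynomials and on which $\cL$ is compact. The non-zero eigenvalues of $\cL$ on $\cH$ are the resonances \cite[Lemma A.1]{BT}. Weyl's inequality $|\mu_k|^k\le\sigma_1\cdots\sigma_k$ gives $|\mu_k|=O\big(\sigma_{\lceil\eta k\rceil}^{1-\eta}\big)$ for each $\eta\in\left]0,1\right[$. Thus Theorem \ref{thmlow}, with $\mathcal N=\N$, also holds for the singular values of $\cL$ on every such space.
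\end{rmq}

\subsection{Sparse sets of periodic points}

Let $o$ be a fixed point of $T$. A \emph{cylinder} of generation $l$ is a connected component of $\Sc\setminus T^{-l}(o)$. We use the standard distortion estimates: $|(T^l)'|\asymp|I|^{-1}$ on such a cylinder $I$, and the density of $\nu$ lies between $c$ and $C$. The use of a doubly stochastic matrix below follows Lax \cite{Lax}.

\begin{proof}[Proof of Lemma \ref{lmsparse}(a)]
Call \emph{cells} the maximal cylinders $I$ with $\nu(I)\le1/N$. They have length $\asymp1/N$ and partition the circle up to a finite set. If $I$ and $J$ are cells and $TI$ meets $J$, then $J\subseteq TI$. Indeed, otherwise $TI\subsetneq J$, and a component of $T^{-1}J$ is a cylinder strictly larger than $I$ with measure at most $1/N$.

Put $a_{IJ}=N\nu(I\cap T^{-1}J)$ for $I\ne J$, and $a_{II}=1-\sum_{J\ne I}a_{IJ}\ge0$. Since $\nu$ is invariant, this matrix is doubly stochastic. A cell that meets its image has a fixed point in its closure, so the off-diagonal entries sum to at least $N-C$. By Birkhoff's theorem, some permutation of the cells moves at least $N-C$ of them and sends each moved cell $I$ to a cell contained in $TI$.

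Each non-trivial cycle of this permutation is followed by a periodic orbit through the closures of its cells. The only periodic endpoint of a cell is $o$. So, with at most one exception of length two, the orbit has exactly one point in each cell of the cycle. Discard this exception, and the orbits of period less than $\log N/(2\log|b|)$, which contain $O(\sqrt N)$ points. We are left with a set $\Gamma$ of at least $N/2$ points, with at most one point in each cell. As $N\to\infty$, any weak limit of the uniform measure on $\Gamma$ is invariant and has bounded density, so it equals $\nu$. Thus $\chi(\Gamma)\to\cac$.

It remains to check \eqref{eqenergy}. If $x\in\Gamma$ lies in a cell of generation $l$, put $x^*=T^lx\in\Gamma$. By distortion, every other point of $\Gamma$ is at distance at least $c|x^*-o|/N$ from $x$. The map $x\mapsto x^*$ is at most $C$-to-one, because $T$ is a bijection of $\Gamma$ and $|(T^l)'(x)|\asymp N$. So the sum in \eqref{eqenergy} is at most $C\sum_{x\in\Gamma}(1+\log(1/|x-o|))$. We have $|x-o|\ge c/N$ on $\Gamma$, since otherwise $x,Tx,T^2x$ would all lie in the two cells adjacent to $o$. Hence the $i$th closest point to $o$ is at distance at least $ci/N$ from it, and the sum is at most $CN$.
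\end{proof}

\begin{proof}[Proof of Lemma \ref{lmsparse}(b) and (c)]
We may increase $B$. Let $P=\lceil B\log N\rceil$. Take $\beta=1$ in case (b) and $\beta=2\epsilon^{-1}\log|b|$ in case (c). Let $\nu_P$ be the invariant probability measure on $\{x\ne o:T^Px=x\}$ with weights proportional to $|(T^P)'(x)|^{-\beta}$.

By distortion, among the cylinders $I$ of a given generation $l\le P-2$, the mass $\nu_P(I)$ is proportional to $|I|^\beta$ up to a uniform factor. In particular, each such cylinder carries at most a fraction $1-c$ of the mass of its parent. Therefore, if $I$ has generation at most $P/2$ and $J\subseteq I$ is an arc of length at most $C|I|/N$, then
\begin{equation}\label{eqfrost}
\nu_P(J)\le CN^{-\delta_\beta}\nu_P(I),
\end{equation}
where $\delta_\beta>0$ is uniform and $\delta_1=1$.

Call $x$ \emph{good} if $\frac1P\log|(T^P)'(x)|$ is at most $\cac+\epsilon$ in case (b), or at most $\cmin+\epsilon$ in case (c). The good points have mass at least $c$. In case (b) this follows from Markov's inequality, since $\nu_P\to\nu$ by the argument used in (a). In case (c), the sum of the weights is at least $ce^{-\beta P\cmin}$, so the other points have mass at most $C|b|^Pe^{-\beta P\epsilon}\to0$.

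Let $1\le l\le P/2$. In a cylinder $I$ of generation $l$, the set where $|T^lx-x|<1/N$ consists of at most three arcs of length at most $C|I|/N$. By \eqref{eqfrost} and invariance, the points $x$ for which $x,\dots,T^{P-1}x$ are not $1/N$-separated have mass at most $CP^2N^{-\delta_\beta}$. Let $\Gamma$ be a maximal $1/N$-separated union of good orbits of exact period $P$. It is $N$-sparse. The points whose orbit comes within $1/N$ of $\Gamma$ have mass at most $CP\#\Gamma N^{-\delta_\beta}$. Maximality therefore gives $\#\Gamma\ge cN^{\delta_\beta}/P$. We take $\delta=\delta_\beta/2$ in case (c).
\end{proof}

\subsection{Derivatives of the determinant}

Write $d_T(z)=\sum_m\mathsf d_m(T)z^m$. For a permutation $\varsigma$ of $\{1,\dots,m\}$ with $\cyc(\varsigma)$ cycles, define a local diffeomorphism of $\T^m=(\Sc)^m$ and its push-forward operator by
\[
\Theta_\varsigma(x)=(Tx_l-x_{\varsigma(l)})_{1\le l\le m},\qquad\Theta_{\varsigma*}\phi(u)=\sum_{\Theta_\varsigma(x)=u}\frac{\phi(x)}{|\det D\Theta_\varsigma(x)|}.
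\]
The number $\Theta_{\varsigma*}1(0)$ is the product, over the cycles of $\varsigma$, of the inner sums in \eqref{eqdet}. Expanding the exponential gives
\[
\mathsf d_m(T)=\frac1{m!}\sum_\varsigma(-1)^{\cyc(\varsigma)}\Theta_{\varsigma*}1(0).
\]
For $F\in\cC^\infty(\T^q)$ with $q\ge1$, put $\cD_0F=0$ and
\begin{equation}\label{eqD}
\cD_mF=\frac1{m!}\sum_{\varsigma,\iota}(-1)^{q+\cyc(\varsigma)}\,\partial_{u_{\iota(1)}}\cdots\partial_{u_{\iota(q)}}\Theta_{\varsigma*}F_\iota(0).
\end{equation}
Here $\iota$ runs over all maps $\{1,\dots,q\}\to\{1,\dots,m\}$, and $F_\iota(x)=F(x_{\iota(1)},\dots,x_{\iota(q)})$. Differentiating the identity $\int\phi\,\Theta_{\varsigma*}1=\int\phi\circ\Theta_\varsigma$ with respect to $T$ and integrating by parts, we find
\begin{equation}\label{eqder}
\cD_m(f_1\otimes\dots\otimes f_q)=\partial_{a_1}\cdots\partial_{a_q}\mathsf d_m\Big(T+\sum a_if_i\Big)\Big|_{a=0}.
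\end{equation}

\begin{lm}\label{lmD}
If $K\ge1/\rho$ and $|\partial^\alpha F|\le K^{|\alpha|}$ for $|\alpha|\le q$, then $|\cD_mF|\le C^{m+q}q!K^q$ for all $m$.
\end{lm}

\begin{proof}
There are at most $C^m$ points $x\in\Theta_\varsigma^{-1}(0)$. For the sup norm, $\|D\Theta_\varsigma(x)^{-1}\|\le(\lambda-1)^{-1}$. By the contraction principle, the local inverse of $\Theta_\varsigma$ at $x$ extends holomorphically to the polydisc of radius $c/K$. It takes values within $1/K$ of $x$, and its Jacobian is at most $C^m$. We may replace $F$ by its Taylor polynomial of degree $q$, which is bounded by $e^q$ on this range. By Cauchy's estimates, the term of \eqref{eqD} associated with $(\varsigma,\iota,x)$ is at most $C^{m+q}K^q\prod_l(\#\iota^{-1}(l))!$. Finally,
\[
\sum_\iota\prod_l(\#\iota^{-1}(l))!=q!\binom{m+q-1}{q}\le2^{m+q}q!.\qedhere
\]
\end{proof}

\subsection{A test function}

From now on $\Gamma,n,N,L$ are as in Proposition \ref{propmain}. Notice that $n\le C_0N$, and that $NL\le N^B$ by Lemma \ref{lmomega}(i).

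Cut each orbit in $\Gamma$ into consecutive segments $p_i,Tp_i,\dots,T^{j_i-1}p_i$, each as long as possible subject to $|(T^{j_i})'(p_i)|\le L$. Let $q$ be the total number of segments, so that $j_1+\dots+j_q=n$. Except for the last segment of each orbit, $|(T^{j_i})'(p_i)|\ge L/\Lambda\ge L^{1-\epsilon}$. There are at most $\epsilon n/\log L$ orbits. Hence
\begin{equation}\label{eqq}
q\log L\le\chi'n.
\end{equation}

\begin{lm}\label{lmF}
There is $F\in\cC^\infty(\T^q)$ such that
\begin{equation}\label{eqFder}
|\partial^\alpha F|\le C^q\prod_{i=1}^q\big(CL(N+\alpha_i/\rho)\big)^{\alpha_i}\qquad\text{if }\max_i\alpha_i\le2n+N,
\end{equation}
and
\begin{equation}\label{eqFD}
\cD_mF=0\ \text{ for }m<n,\qquad|\cD_nF|\ge C^{-n}q!(NL)^q.
\end{equation}
\end{lm}

\begin{proof}
\emph{Definition of $F$.} Let $S$ be an odd integer in $[C_1N,C_1N+2]$, with $C_1$ large, and let
\[
V(s_1,\dots,s_S)=S^{-S/2}\prod_{a<a'}2\sin\pi(s_{a'}-s_a).
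\]
This function is antisymmetric, $1$-periodic in each variable, and real on $\R^S$. Up to a unimodular constant, it equals $S^{-S/2}\det(e_\xi(s_a))_{|\xi|<S/2,\,a\le S}$. Thus $|V|=1$ when the $s_a$ enumerate the lattice $S^{-1}\Z/\Z$, and Hadamard's inequality gives
\begin{equation}\label{eqV}
|V(s)|\le\exp\Big(\pi S\sum_a|\im s_a|\Big).
\end{equation}

Call \emph{nodes} the points of $\Gamma$ together with a second copy of each $p_i$. We assign to these $n+q$ nodes distinct lattice points, each within $1/N$ of its node. First, every lattice point at distance less than $1/(2S)$ from a node is given to one such node. The remaining nodes are then served greedily, which is possible if $C_1$ is large compared with $C_0$. Let $Z$ be a list of the unused lattice points. They are at distance at least $1/(2S)$ from $\Gamma$.

For $y,y'\in\T^q$, let $X(y)=(T^ly_i)_{1\le i\le q,\,0\le l<j_i}\in\T^n$, and put
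\[
U(y,y')=V(X(y),y',Z),\qquad W(y)=S^{-q}\,\partial_{y'_1}\cdots\partial_{y'_q}U(y,y')\big|_{y'=y}.
\]
By distortion, $1/|(T^j)'|$ is $C$-Lipschitz. So $|(T^j)'|\le2L$ on the $c/L$-neighbourhood of $\{|(T^j)'|\le L\}$. By \cite[Theorem 1.4.2]{Hor}, there is a smooth $g_j:\Sc\to[0,1]$, supported in this neighbourhood and equal to $1$ where $|(T^j)'|\le L$, such that $|g_j^{(a)}|\le(CNL)^a$ for $a\le2n+N$. Define
\[
F(y)=W(y)\,U\big(y,(T^{j_i}y_i)_i\big)\prod_{i=1}^qg_{j_i}(y_i).
\]

\emph{Proof of \eqref{eqFder}.} Let $y_i$ be in the support of $g_{j_i}$, and let $\zeta_i$ be complex with $|\zeta_i|\le c\rho/L$. The usual distortion argument, in the strip of width $\rho$, gives
\[
|T^l(y_i+\zeta_i)-T^ly_i|\le CL\lambda^{l-j_i}|\zeta_i|\qquad(0\le l\le j_i).
\]
Use \eqref{eqV}, together with Cauchy's estimates at radius $1/S$ for $W$. We find that the product of the first two factors of $F$ is at most $C^q\exp(CNL\sum|\zeta_i|)$ at $y+\zeta$. Cauchy's estimates with the radii $c\alpha_i/(L(N+\alpha_i/\rho))$, followed by Leibniz's rule, give \eqref{eqFder}.

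\emph{Size of $W$ at $p=(p_1,\dots,p_q)$.} We claim that
\begin{equation}\label{eqW}
|W(p)|\ge C^{-n}.
\end{equation}
The number $|W(p)|$ is the product defining $|V|$, evaluated on the nodes and $Z$, with its $q$ vanishing factors replaced by $2\pi/S$. Write these $S$ points as $(a+\eta_a)/S$ for $a\in\Z/S\Z$, where $|\eta_a|\le C_2$ and at most $2n$ of the $\eta_a$ are non-zero. We compare each factor with its value for $\eta=0$.

Among the pairs with $|a-a'|\le4C_2$ (distance in $\Z/S\Z$), at most $Cn$ are affected. The ratio is at least $c\min(1,N|x-x'|)$ for nodes at distinct points $x,x'$, and at least $c$ otherwise. By \eqref{eqenergy}, these pairs contribute at least $C^{-n}$. For the other pairs, the logarithm of the ratio is
\[
\frac\pi S\cot\Big(\frac{\pi(a-a')}S\Big)(\eta_a-\eta_{a'})+O\Big(\frac{\eta_a^2+\eta_{a'}^2}{|a-a'|^2}\Big).
\]
The linear terms sum to zero because $\cot$ is odd, and the errors sum to $O(n)$. This proves \eqref{eqW}.

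\emph{Proof of \eqref{eqFD}.} Let $m\le n$, and consider the term of \eqref{eqD} associated with $\varsigma$, $\iota$ and a point of $\Theta_\varsigma^{-1}(0)$. Both $U$ and $W$ vanish when two entries of $X(y)$ coincide. In particular $F_\iota\equiv0$ if $\iota$ is not injective.

Assume that $\iota$ is injective, and use $u=\Theta_\varsigma(x)$ as local coordinates. We may set $u_l=0$ for $l$ outside the image of $\iota$. Write $v_i=u_{\iota(i)}$ and $y_i=x_{\iota(i)}$. Let $h_i\ge1$ be the first return time of $\iota(i)$ to the image of $\iota$ under $\varsigma$, and define a permutation $\tau$ by $\varsigma^{h_i}(\iota(i))=\iota(\tau(i))$. Then
\begin{equation}\label{eqreturn}
y_{\tau(i)}=T^{h_i-1}(Ty_i-v_i),\qquad h_1+\dots+h_q\le m.
\end{equation}
If $h_i<j_i$ for some $i$, then two entries of $X(y)$ coincide on the hyperplane $v_i=0$. So $F$ vanishes there to second order. Since we differentiate only once in $v_i$, the term is zero. This is always the case when $m<n$.

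In the remaining terms, $m=n$ and $h_i=j_i$ for all $i$. Every cycle of $\varsigma$ then meets the image of $\iota$, so that $(-1)^{q+\cyc(\varsigma)}=\sgn\tau$. The function $U(y,y')$ vanishes whenever $y'_i=y_{\tau(i)}$ for some $i$, and it is antisymmetric in $y'$. Hence, locally,
\[
U(y,y')=\widetilde U(y,y')\prod_i(y'_i-y_{\tau(i)}),\qquad\widetilde U\big(y,(y_{\tau(i)})_i\big)=\sgn(\tau)S^qW(y),
\]
with $\widetilde U$ smooth. By \eqref{eqreturn}, $T^{j_i}y_i-y_{\tau(i)}$ is $v_i$ times a smooth function whose value at $v=0$ is $(T^{j_i-1})'(Ty_i)$. The term, including its sign, is therefore
\[
\frac{S^qW(y)^2}{n!\,|\det D\Theta_\varsigma(x)|}\prod_ig_{j_i}(y_i)\,(T^{j_i-1})'(Ty_i).
\]
All non-zero terms thus have the same sign, namely $(\sgn b)^{n-q}$.

We keep only the terms in which $x$ is one of the $n!$ enumerations of $\Gamma$ and $y$ is obtained from $p$ by a permutation preserving the lengths $j_i$. There are at least $2^{-n}q!$ such permutations, since $(j_1,\dots,j_q)$ has at most $2^n$ distinct rearrangements. In these terms $|W(y)|=|W(p)|$ and the cut-offs equal $1$. By \eqref{eqW}, $|\cD_nF|\ge C^{-n}q!S^q$. Finally, $L^q\le C^n$ by \eqref{eqq}.
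\end{proof}

\subsection{From the test function to resonances}

Write $\langle\phi\rangle_s$ for the mean of a function $\phi$ on the circle $|z|=e^s$. Put $Q=\lceil NL\rceil^2$ and $\omega_\xi=\omega(2\pi|\xi|/R)$. We first replace $F$ by a trigonometric polynomial.

\begin{lm}\label{lmG}
There are a uniform $C_*\ge1$, a constant $A_1$ depending on $T$, and, for $N$ large, a trigonometric polynomial $G$ on $\T^q$ of degree at most $Q$ in each variable, such that
\begin{equation}\label{eqGhat}
|\widehat G(\xi)|\,e^{\omega_{\xi_1}+\dots+\omega_{\xi_q}}\le C^qe^{q\omega(C_*NL)}\qquad(\xi\in\Z^q).
\end{equation}
Moreover, the entire function $H(z)=\sum_m\cD_m(G)z^m$ satisfies
\begin{equation}\label{eqHlow}
\langle\log|H|\rangle_s\ge(1-\epsilon)ns-A_1n\qquad(s\ge0).
\end{equation}
\end{lm}

\begin{proof}
By \eqref{eqFder}, we have $|\partial^\alpha F|\le C^qK^{|\alpha|}$ for $\max\alpha_i\le2n$, where $K=CNL/\rho$. Let $A_0$ be a large constant, to be chosen in terms of $\rho$ and uniform constants, and let $K'=\lceil A_0K\rceil$. For $N$ large, $2K'\le Q$ and $K'\le2^n$.

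Let $\mathsf V$ be the de la Vallée Poussin operator. It has norm at most $3$ on $\cC^0(\Sc)$, and its multipliers lie in $[0,1]$, equal $1$ for $|\xi|\le K'$ and vanish for $|\xi|\ge2K'$. Summing Fourier coefficients gives $\|\phi-\mathsf V\phi\|_\infty\le K'^{-n}\|\phi^{(n)}\|_\infty$. Let $G=\mathsf V^{\otimes q}F$. Replacing one variable at a time, we obtain
\[
|\partial^\alpha(F-G)|\le(C/A_0)^nK^{|\alpha|},\qquad|\partial^\alpha G|\le C^nK^{|\alpha|}\qquad(|\alpha|\le q).
\]
The function $H$ is entire by \eqref{eqder}, see the first step of the proof of Proposition \ref{propmain} below. Let $\widetilde H=H/(q!K^q)=\sum h_mz^m$. If $A_0\ge C/\rho$, Lemmas \ref{lmD} and \ref{lmF} give
\[
|h_m|\le C_3^{n+m}\ \text{ for all }m,\qquad|h_m|\le(C/A_0)^n\ \text{ for }m<n,\qquad|h_n|\ge(\rho/C)^n.
\]

The function $\cJ_0(s)=\langle\log|\widetilde H|\rangle_s$ is convex and non-decreasing. On $|z|=1/A_0$ we have $|\widetilde H|\le(C/A_0)^n$, so $\cJ_0(-\log A_0)\le n(C-\log A_0)$. The subharmonic function $\log(|\widetilde H|/2C_3^n)$ is non-positive for $|z|\le1/(2C_3)$. By Cauchy's estimate for $h_n$, it is at least $-Cn\log(2/\rho)$ at some point with $|z|=1/(4C_3)$. The Poisson kernel at that point is at least $1/3$. Hence
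\[
\cJ_0(0)\ge\cJ_0(-\log2C_3)\ge-A_1n,\qquad A_1=C\log(2/\rho).
\]
Choose $A_0$ so large that $C+A_1\le\epsilon\log A_0$. By convexity, the slope of $\cJ_0$ on $[0,\infty[$ is then at least $(1-\epsilon)n$. Since $q!K^q\ge1$, this proves \eqref{eqHlow}.

We turn to \eqref{eqGhat}. We have $|\widehat G|\le|\widehat F|\le C^q$, and we may assume that all $|\xi_i|\le2K'$. If $M_m^{1/m}$ is bounded, then $\rho$ and $A_0$ are uniform, so $K'\le CNL$ and \eqref{eqGhat} follows. Otherwise, let $C_4$ be a large uniform constant. Integrate by parts $\lfloor\rho N\rfloor$ times in each variable such that $|\xi_i|>C_4NL$. By \eqref{eqFder}, each such variable contributes a factor $e^{-\lfloor\rho N\rfloor}$ to the bound on $\widehat F(\xi)$. For large $N$ this compensates $e^{\omega_{\xi_i}}$, because Lemma \ref{lmomega}(iii) gives
\[
\omega_{2K'}=O(\omega(NL))=O(\omega(N))=o(N).
\]
For the other variables, $\omega_{\xi_i}\le\omega(C_*NL)$ with $C_*=\max(1,2\pi C_4/R)$.
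\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
\emph{A holomorphic family.} For $a=(a_\xi)_{|\xi|\le Q}$ in the closed unit polydisc, put
\[
f_a(x)=Q^{-4}\sum_{|\xi|\le Q}a_\xi e^{-\omega_\xi}(\cos2\pi\xi x+\sin2\pi\xi x).
\]
For real $a$, we have $\|f_a\|_E\le CQ^{-2}\le1/N$. For complex $a$, consider the matrix with entries
\[
\int_0^1e^{2i\pi(\ell x-k(T+f_a)(x))}\,\mathrm dx\qquad(k,\ell\in\Z).
\]
Let $\lambda'=(1+\lambda)/2$. On the lines $\im x=\pm1/Q$, we have $|f_a|\le CQ^{-2}$ and $|\im(T+f_a)|\ge\lambda'/Q$. Shifting the contour to the appropriate line bounds the entries by $e^{2\pi(|\ell|-\lambda'|k|)/Q}$. After conjugation by the diagonal matrix $(e^{\pi(1+\lambda')|k|/Q})_k$, they are at most $e^{-c(|k|+|\ell|)/Q}$.

We thus have a holomorphic family of trace class operators. Let $d_a(z)$ be their Fredholm determinants. For real $a$, we have $d_a=d_{T+f_a}$ (see \cite{Ru}, or the computation of traces in \cite[proof of Proposition 11]{J}). In view of \eqref{eqder}, this also shows that $H$ is entire. By Hadamard's inequality, for $|z|\le e^Q$,
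\[
\log|d_a(z)|\le\sum_k\log\big(1+CQe^{Q-c|k|/Q}\big)\le Q^4.
\]
This applies on $|z|=e^t$, because $t\le CNL\le Q$.

\emph{From real to complex parameters.} The function $\cJ(a)=\langle\log|d_a|\rangle_t$ is plurisubharmonic, with values in $[0,Q^4]$. Let $\cJ_*$ be its supremum over real $a$. In the upper or lower half of the unit disc, the harmonic measure of the half-circle seen from $\zeta$ is at most $C|\zeta|$. Applying this in the $2Q+1$ variables successively gives
\[
\cJ(a)\le\cJ_*+CQ^5Q^{-6}\le\cJ_*+1\qquad\text{for }|a|_\infty\le Q^{-6}.
\]
Let $\phi(z)$ be the mean of $\log|d_a(z)|$ over the torus $|a_\xi|=Q^{-6}$. At points with $|a|_\infty\le Q^{-12}$, the Poisson kernel of this torus is at least $1-Q^{-4}$. Since $\log|d_a(z)|-Q^4\le0$, we deduce that $\log|d_a(z)|\le(1-Q^{-4})\phi(z)+1$ at these points. Averaging in $z$,
\begin{equation}\label{eqsup}
\Big\langle\sup_{|a|_\infty\le Q^{-12}}\log|d_a|\Big\rangle_t\le\cJ_*+2.
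\end{equation}

\emph{Conclusion.} For $|\xi|\le Q$, the function $e_\xi$ is given by the formula defining $f_a$, with $|a|_\infty\le Q^4e^{\omega_\xi}$. Since $q\le Q$, formula \eqref{eqder} and Cauchy's estimates give
\[
\Big|\sum_m\cD_m(e_{\xi_1}\otimes\dots\otimes e_{\xi_q})z^m\Big|\le Q^{17q}e^{\omega_{\xi_1}+\dots+\omega_{\xi_q}}\sup_{|a|_\infty\le Q^{-12}}|d_a(z)|.
\]
Multiply by $|\widehat G(\xi)|$ and sum over the at most $(2Q+1)^q$ frequencies of $G$. With \eqref{eqGhat}, \eqref{eqHlow} and \eqref{eqsup}, we obtain
\[
(1-\epsilon)nt-A_1n\le\cJ_*+2+19q\log Q+q\,\omega(C_*NL).
\]
Since $\omega(x)/\log x\to\infty$, and by \eqref{eqq}, for $N$ large we have
\[
A_1n+2+19q\log Q+q\,\omega(C_*NL)\le(1+\epsilon)\chi'n\frac{\omega(C_*NL)}{\log L}=(1-3\epsilon)nt.
\]
Hence $\cJ_*\ge2\epsilon nt$, and some real $a$ satisfies $\cJ(a)\ge\epsilon nt$. By Jensen's formula,
\[
\cJ(a)=\sum_k\log_+\big(e^t|\mu_k(T+f_a)|\big).
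\]
Each term is at most $t$, so at least $\epsilon n$ of them are positive.
\end{proof}

\section{Examples}\label{secex}

\subsection{Gevrey and analytic classes}

Let $M_m=m!^{s-1}$ with $s\ge1$. Then $\kappa(y)\sim ey^{1/s}$, and Theorem \ref{thmH} gives the same rate as \cite[\S4.1]{J}. Theorem \ref{thmlow} shows that this rate is exact: for generic $T\in\cE_{M,R}$,
\[
0<\liminf_{k\to\infty}\frac{\log(1/|\mu_k|)}{k^{1/s}}<\infty.
\]
By Jensen's formula, the bound $\log|d_T(z)|=O((\log|z|)^{1+s})$ of \cite{J} is generically attained as well, along a sequence.

\subsection{The classes $\cC^{\alpha,\beta}$}

Let $M_m=\exp(\alpha m^\beta/\beta)$ with $\alpha>0$ and $\beta>1$. Then
\[
\kappa(y)\sim\Big(\frac{\beta\log y}\alpha\Big)^{\frac1{\beta-1}},\qquad\text{whereas}\qquad\kappa_0(y)\sim\Big(\frac{\log y}\alpha\Big)^{\frac1{\beta-1}}.
\]
Theorem \ref{thmdet}, Theorem \ref{thmlow}(i) and Jensen's formula give
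\[
\frac\alpha{\beta\cac^{\beta-1}}\le\limsup_{r\to\infty}\frac{\log\log\max_{|z|=r}|d_T(z)|}{(\log r)^{\beta-1}}\le\frac\alpha{\beta\cmin^{\beta-1}}.
\]
The upper bound holds for all maps in the class, and the lower bound for generic ones. The case $\beta=2$ is Corollary \ref{corcrit}. In that case, Theorem \ref{thmH} makes $\cL$ trace class as soon as $\alpha<2\log\lambda$, while \cite{J} required $\alpha<\log\lambda$. By Remark \ref{rmqsing}, generic maps with $\alpha>2\cac$ admit no space of this kind on which $\cL$ is trace class.

\subsection{Larger classes and smooth maps}

Suppose that $\kappa(y^2)\sim\kappa(y)$ as $y\to\infty$. This holds for $M_m=\exp(e^m-1)$, where $\kappa(y)\sim\log\log y$. Then Theorem \ref{thmdet} and Theorem \ref{thmlow}(ii) match exactly: for generic $T\in\cE_{M,R}$,
\[
\liminf_{k\to\infty}\frac{\log(1/|\mu_k|)}{\kappa(k)}=\cmin(T).
\]

\begin{proof}[Proof of Corollary \ref{corsmooth}]
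Choose $y_m$ such that $\log(1/\varepsilon_k)\ge m^2$ whenever $k^2\ge y_m$. Then choose $M$ with $M_m\ge y_m^m$ for large $m$ (see \cite[Lemma 4]{J}). It follows that $\kappa(k^2)^2\le\log(1/\varepsilon_k)$ for large $k$. By Theorem \ref{thmlow}(i), a dense subset of $\cE_{M,1}$ satisfies $|\mu_k|>\varepsilon_k$ infinitely often. The space $\cE_{M,1}$ is itself dense among $\cC^\infty$ expanding maps. So, for each $k_0$, the open set of maps with $|\mu_k|>\varepsilon_k$ for some $k\ge k_0$ is dense, and Baire's theorem applies. For $\varepsilon_k=1/\log(k+1)$, the series $\sum|\mu_k|^p$ diverges for every $p>0$, and hence $d_T$ has infinite order.
\end{proof}

\end{document}
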